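\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}\allowdisplaybreaks
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{\large\bf A Short Proof of the Well-Posedness of NLS\\
in Scaling Limits of Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sugimoto and Wang \cite{SuWa20} introduced the scaling limits
$\mathscr{M}^{\mu}_{p,q,r}$ of Feichtinger's modulation spaces. They proved that
NLS is locally well-posed in $\mathscr{M}^{\mu}_{p,1,r}$ and globally well-posed
for small data in $\mathscr{M}^{\mu}_{2,1,r}$. We give a short proof of these
theorems for the same range of parameters. The norm of
$\mathscr{M}^{\mu}_{p,1,r}$ is an infimum over decompositions. The sequences of
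partial sums of these decompositions form a Banach algebra under termwise
multiplication, and the Leibniz rule for differences gives a tame product
estimate in it. Once NLS is posed in this algebra, the homogeneous Strichartz
estimate and one contraction yield the global results for power and exponential
nonlinearities together.\\

{\bf Keywords:} Scaling limit of modulation spaces; Banach algebra; tame
estimate; NLS.\\

{\bf MSC 2020:} 35Q55, 42B35, 42B37.
\end{abstract}

\section{Introduction}

Fix a smooth function $\psi$ on $\mathbb{R}^d$, supported in $[-3/4,3/4]^d$,
whose integer translates add up to $1$. For integers $j\leq 0$,
$k\in\mathbb{Z}^d$ and $1\leq p\leq\infty$, put
$$
\Box_{j,k}=\mathscr{F}^{-1}\psi(2^{-j}\cdot-k)\mathscr{F},\qquad
\|f\|_{j,p}=\sum_{k\in\mathbb{Z}^d}\|\Box_{j,k}f\|_{L^p}.
$$
The tempered distributions with $\|f\|_{0,p}<\infty$ form a Banach space, the
modulation space $M^0_{p,1}$ of Feichtinger \cite{Fei83}. Its dilates
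$M^{[j]}_{p,1}$, normed by $\|\cdot\|_{j,p}$, appear in B\'enyi and Oh's
construction of modulation spaces with a scaling symmetry \cite{BeOh20}. The
scaling limit space $\mathscr{M}^{\mu}_{p,1,r}$ of Sugimoto and Wang
\cite{SuWa20} and its space-time version are defined by the finiteness of
\begin{align}
\|f\|_{\mathscr{M}^{\mu}_{p,1,r}}
 &=\inf\big\|2^{j\mu}\|f_j\|_{j,p}\big\|_{\ell^r_j}, \label{defM}\\
\|f\|_{\mathscr{L}^\gamma(\mathscr{M}^{\mu}_{p,1,r})}
 &=\inf\Big\|2^{j\mu}\sum_{k\in\mathbb{Z}^d}
 \|\Box_{j,k}f_j\|_{L^\gamma_tL^p_x}\Big\|_{\ell^r_j}. \label{defL}
\end{align}
The infima run over all decompositions $f=\sum_{j\leq0}f_j$ in
$\mathscr{S}'(\mathbb{R}^d)$ and in $\mathscr{S}'(\mathbb{R}^{1+d})$,
respectively.

We study the nonlinear Schr\"odinger equation (NLS)
${\rm i}u_t+\Delta u=F(u)$, $u(0)=u_0$, in its integral form
\begin{align}
u=S(t)u_0-{\rm i}\mathscr{A}F(u),\qquad S(t)=e^{{\rm i}t\Delta},\qquad
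\mathscr{A}G(t)=\int_0^tS(t-\tau)G(\tau)\,d\tau. \label{NLS}
\end{align}
We always assume that, for some integer $\kappa\geq1$,
\begin{align}
F(u)=\sum_{m\geq\kappa}a_m|u|^{2m}u,\qquad a_m\in\mathbb{C},\qquad
\sum_{m\geq\kappa}a_mz^m\ \text{ is entire}. \label{F}
\end{align}
This covers $\lambda|u|^{2\kappa}u$ and, with $\kappa=1$,
$\pm(e^{\lambda|u|^2}-1)u$.

Local well-posedness in $M^0_{p,1}$ goes back to \cite{WZG06,BeOk09}, and small
data global well-posedness in $M^0_{2,1}$ to \cite{WaHud07}. The three theorems
of \cite{SuWa20} extend these results to the scaling limit spaces. Theorem 7.1
there is local, and Theorems 8.10 and 8.11 are global, for the power and the
exponential nonlinearity. The global theorems are derived from seven
frequency-localized dispersive and Strichartz estimates
\cite[Proposition 8.1, Lemmas 8.2--8.7]{SuWa20}, an auxiliary space in which two
space-time norms share one decomposition, and two multilinear space-time
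estimates, proved by summing over all orderings of the scales of the factors
\cite[Lemmas 8.8, 8.9]{SuWa20}. We know of no other proof in the literature.

We reprove all three theorems, as Theorems \ref{Local} and \ref{Global} below.
The idea is to choose a decomposition $u_0=\sum_jf_j$ once, and to solve NLS
simultaneously for all of its partial sums $\sum_{i\leq j}f_i$. The unknown is
then a sequence $U=\{U_j\}_{j\leq0}$, on which $F$ acts term by term, and its norm
is a weighted $\ell^r$ norm of the differences $U_j-U_{j-1}$. No infimum is
involved. The Leibniz rule gives, at each fixed time and for bounded $\|U\|$,
$$
\|F(U)\|\lesssim N(U)^{2\kappa}\|U\|,
$$
where $N$ is a norm of $L^\infty$ type. The hypotheses of the global theorems are
just what is needed for the homogeneous Strichartz estimate to put $N(U)$ in
$L^{2\kappa}_t$. Thus $\|F(U)\|$ is integrable in time, and the usual small data
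argument for a Sobolev algebra applies. In particular, no nonlinear estimate is
made in the spaces \eqref{defL}, and no inhomogeneous Strichartz estimate is
needed beyond Minkowski's inequality.

Several ingredients are borrowed. The fixed-scale estimates in Lemmas
\ref{Fixed} and \ref{Group} are standard (cf.\ \cite{WZG06,BGOR07,BeOk09,Sch21}).
For two factors, the Leibniz rule groups the terms of a product in the same way
as \cite[Proposition 6.2]{SuWa20}, and our H\"older exponents in time are those
of \cite[Lemma 8.8]{SuWa20}. Telescoping a nonlinear map along partial sums is
Meyer's device \cite{Me81}, and it is familiar in nonlinear interpolation
\cite{Tar72,ABITZ24}. What we add is the observation that the decompositions
themselves form an algebra with a tame estimate, in which the equation can be
solved. No result of \cite{SuWa20} is used.\\

We write $A\lesssim B$ for $A\leq CB$. Constants may depend on $d$, $\psi$, $F$
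and the exponents, but never on the scales $i,j\leq 0$ or on $k$. Further,
$a\vee b=\max(a,b)$, $1/r+1/r'=1$, $\|\cdot\|_p$ is the norm of
$L^p(\mathbb{R}^d)$, and $L^\gamma_t=L^\gamma(\mathbb{R})$. The proofs of the two
theorems quote two classical inequalities.

\begin{prop}[\rm Bernstein's inequality, {\cite[Section 1.3.2]{Tr83}}] \label{Bern}
If $1\leq q\leq p\leq\infty$ and $\widehat h$ is supported in a cube of side $b$,
then $\|h\|_p\lesssim b^{d(1/q-1/p)}\|h\|_q$.
\end{prop}

\begin{prop}[\rm Strichartz estimate, \cite{KeTa98}] \label{Str}
If $2\leq\gamma,q\leq\infty$, $2/\gamma+d/q=d/2$ and
$(\gamma,q,d)\neq(2,\infty,2)$, then
$\|S(t)h\|_{L^\gamma_tL^q_x}\lesssim\|h\|_2$.
\end{prop}

Section \ref{SecAlg} constructs the algebra. Sections \ref{SecLoc} and
\ref{SecGlob} contain the local and the global theorem. The Appendix, on which
the proofs do not depend, shows that the exceptional triple $(2,\infty,2)$ has to
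be left out of the global theorem as well.

\section{The algebra of decompositions for $\mathscr{M}^{\mu}_{p,1,r}$}
\label{SecAlg}

\subsection{Estimates at a fixed scale}

\begin{lem} \label{Fixed}
Let $1\leq p\leq\infty$ and $i\leq j\leq0$. Then
\begin{gather}
\|f\|_\infty\leq\|f\|_{j,\infty}\lesssim2^{jd/p}\|f\|_{j,p}, \label{emb}\\
\|\bar f\|_{j,p}\lesssim\|f\|_{j,p},\qquad
\|fg\|_{j,p}\lesssim\|f\|_{j,p}\|g\|_{i,\infty}. \label{prod}
\end{gather}
\end{lem}
{\it Proof.} Since $f=\sum_k\Box_{j,k}f$, Proposition \ref{Bern} gives
\eqref{emb}. The convolution kernels of the $\Box_{j,k}$ all have the same $L^1$
norm, and a cube of side $3\cdot2^j$ meets the support of $\psi(2^{-j}\cdot-k)$
for only $O(1)$ values of $k$. Therefore
\begin{align}
\|h\|_{j,p}\lesssim\|h\|_p\quad
\text{if $\widehat h$ is supported in a cube of side $3\cdot2^j$.} \label{count}
\end{align}
To get \eqref{prod}, apply this to $h=\overline{\Box_{j,k}f}$ and to
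$h=\Box_{j,k}f\cdot\Box_{i,l}g$, and sum over $k$ and $l$. $\hfill\Box$

\subsection{Sequences of partial sums}

From now on we assume that $1\leq p,r<\infty$ and
\begin{align}
0\leq\mu<d/p\ \text{ if } r>1,\qquad 0\leq\mu\leq d/p\ \text{ if } r=1.
\label{condloc}
\end{align}
Then $\{2^{j(d/p-\mu)}\}_{j\leq0}\in\ell^{r'}$, so \eqref{emb} and H\"older's
inequality give
\begin{align}
\sum_{j\leq0}\|f_j\|_\infty\leq\sum_{j\leq0}\|f_j\|_{j,\infty}
\lesssim\big\|2^{j\mu}\|f_j\|_{j,p}\big\|_{\ell^r_j}. \label{sum}
\end{align}
Whenever the right side is finite, we can therefore form the partial sums
$U_j=\sum_{i\leq j}f_i$ in $L^\infty$. Let $X=X^\mu_{p,r}$ be the space of all
sequences $U=\{U_j\}_{j\leq0}$ obtained in this way. We recover $f_j$ as
$D_jU:=U_j-U_{j-1}$, and we set
$$
\|U\|_X=\big\|2^{j\mu}\|D_jU\|_{j,p}\big\|_{\ell^r_j},\qquad
N(U)=\sum_{j\leq0}\|D_jU\|_{j,\infty}.
$$
Equivalently, $U\in X$ if and only if $\|U\|_X<\infty$ and $\|U_j\|_\infty\to0$ as
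$j\to-\infty$. The space $X$ is complete, being isometric to a weighted $\ell^r$
sum of the Banach spaces $M^{[j]}_{p,1}$. By \eqref{sum},
\begin{align}
\sup_j\|U_j\|_\infty\leq N(U)\lesssim\|U\|_X. \label{NX}
\end{align}

Definition \eqref{defM} says that $\mathscr{M}^{\mu}_{p,1,r}$ is the image of $X$
under the map $\pi:U\mapsto U_0$, equipped with the quotient norm. The kernel of
$\pi$ is closed by \eqref{NX}, so $\mathscr{M}^{\mu}_{p,1,r}$ is a Banach space.
Given $f,g\in\mathscr{M}^{\mu}_{p,1,r}$, we can lift $f$ and $g-f$ and add the
lifts. This produces $\Phi,\Psi\in X$ with
\begin{align}
\pi\Phi=f,\quad\pi\Psi=g,\quad
\|\Phi\|_X\leq2\|f\|_{\mathscr{M}^{\mu}_{p,1,r}},\quad
\|\Phi-\Psi\|_X\leq2\|f-g\|_{\mathscr{M}^{\mu}_{p,1,r}}. \label{lift}
\end{align}
We let products, complex conjugation, $F$ and $S(t)$ act on sequences term by
term. All these operations commute with $\pi$.

\subsection{Algebraic property}

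\begin{prop} \label{Tame}
There is a constant $C$ such that, for all $n\geq1$ and $U^1,\dots,U^n\in X$, the
product $U^1\cdots U^n$ belongs to $X$ and
\begin{align}
\|U^1\cdots U^n\|_X\leq C^{n-1}\sum_{l=1}^n\|U^l\|_X\prod_{l'\neq l}N(U^{l'}).
\label{tame}
\end{align}
\end{prop}
{\it Proof.} For $U\in X$ and $i\leq j$, \eqref{prod} gives
$$
\|fU_i\|_{j,p}\leq\sum_{i'\leq i}\|fD_{i'}U\|_{j,p}\leq CN(U)\|f\|_{j,p}.
$$
Use this $n-1$ times in each term of the Leibniz rule
$$
D_j(U^1\cdots U^n)=\sum_{l=1}^n
U^1_{j-1}\cdots U^{l-1}_{j-1}\,(D_jU^l)\,U^{l+1}_j\cdots U^n_j.
$$
Multiplying by $2^{j\mu}$ and taking the $\ell^r_j$ norm, we obtain \eqref{tame}.
Clearly $\|U^1_j\cdots U^n_j\|_\infty\to0$ as $j\to-\infty$. $\hfill\Box$

\begin{cor} \label{CorF}
$F$ maps $X$ into itself. If $\|U\|_X,\|V\|_X\leq R$ and
$\mathcal{N}=N(U)+N(V)$, then
\begin{align}
\|F(U)-F(V)\|_X\leq C_R\Big(\mathcal{N}^{2\kappa}\|U-V\|_X
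+\mathcal{N}^{2\kappa-1}N(U-V)\big(\|U\|_X+\|V\|_X\big)\Big). \label{diff}
\end{align}
In particular, $F$ is Lipschitz on bounded subsets of $X$ and of
$\mathscr{M}^{\mu}_{p,1,r}$.
\end{cor}
{\it Proof.} The difference $|U|^{2m}U-|V|^{2m}V$ is a sum of $2m+1$ products. Up
to conjugation, each has one factor $U-V$ and $2m$ factors equal to $U$ or $V$. By
\eqref{prod}, conjugation is bounded for both $\|\cdot\|_X$ and $N$. Hence
\eqref{tame} bounds this difference by the right side of \eqref{diff}, with $m$
in place of $\kappa$ and $C^m$ in place of $C_R$. Since $\mathcal{N}\leq CR$ by
\eqref{NX}, and $\sum_m|a_m|C^m(CR)^{2(m-\kappa)}<\infty$, we may sum over $m$.
With $V=0$ this shows that the series for $F(U)$ converges in $X$, and by
\eqref{NX} its sum is $\{F(U_j)\}_{j\leq 0}$. With general $V$ it gives
\eqref{diff}. The last assertion follows from \eqref{NX} and \eqref{lift}.
$\hfill\Box$

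\section{Local well-posedness in $\mathscr{M}^{\mu}_{p,1,r}$} \label{SecLoc}

The following result is \cite[Theorem 7.1]{SuWa20}, stated for all
nonlinearities \eqref{F}.

\begin{thm} \label{Local}
Let $1\leq p,r<\infty$ and let $\mu$ satisfy \eqref{condloc}. For every
$u_0\in\mathscr{M}^{\mu}_{p,1,r}$, equation \eqref{NLS} has a unique maximal
solution $u\in C([0,T^*);\mathscr{M}^{\mu}_{p,1,r})$, where $T^*>0$. If
$T^*<\infty$, then $\|u(t)\|_{\mathscr{M}^{\mu}_{p,1,r}}\to\infty$ as $t\to T^*$.
For each bounded set of data there is $T>0$ such that $u_0\mapsto u$ is Lipschitz
from this set into $C([0,T];\mathscr{M}^{\mu}_{p,1,r})$. The same holds for
negative times.
\end{thm}

\subsection{Boundedness of $S(t)$}

\begin{lem} \label{Group}
We have $\|S(t)f\|_{j,p}\lesssim\|f\|_{j,p}$ for $|t|\leq1$ and $j\leq0$.
Moreover, $S(t)$ is a strongly continuous group on $X$ and on
$\mathscr{M}^{\mu}_{p,1,r}$, and it is isometric if $p=2$.
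\end{lem}
{\it Proof.} Take $\chi\in C_c^\infty$ with $\chi=1$ on $[-1,1]^d$, and put
$\xi_0=2^jk$. Since $j\leq0$,
$$
S(t)\Box_{j,k}f=K_t*\Box_{j,k}f,\qquad
K_t=\mathscr{F}^{-1}\big(e^{-{\rm i}t|\xi|^2}\chi(\xi-\xi_0)\big).
$$
The map $t\mapsto K_t$ is continuous into $\mathscr{S}$, hence into $L^1$.
Expanding $|\xi|^2$ about $\xi_0$ shows that a change of $\xi_0$ only translates
$|K_t|$, so $\|K_t\|_1$ does not depend on $j,k$. Thus $S(t)\Box_{j,k}f$ is
continuous in $t$ with values in $L^p$, and its norm is
$\lesssim\|\Box_{j,k}f\|_p$ for $|t|\leq1$. Summation over $k$ gives the first
claim. As $S(t)U_j=\sum_{i\leq j}S(t)D_iU$ in $\mathscr{S}'$, the group $S(t)$
acts boundedly on $X$. It is strongly continuous by dominated convergence in $k$
and $j$, and it is isometric for $p=2$ by Plancherel's identity. These properties
pass to the quotient $\mathscr{M}^{\mu}_{p,1,r}$. $\hfill\Box$

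\subsection{Proof of Theorem \ref{Local}}

What remains is Segal's argument \cite{Se63}. All norms here are those of
$\mathscr{M}^{\mu}_{p,1,r}$. Let $M=\sup_{|t|\leq1}\|S(t)\|$ and $\|u_0\|\leq R$.
By Corollary \ref{CorF}, $F$ has a Lipschitz constant $L\geq1$ on the ball of
radius $2MR$. For $T=1/(2ML)$, the map $u\mapsto S(t)u_0-{\rm i}\mathscr{A}F(u)$
sends the closed ball of radius $2MR$ in $C([0,T];\mathscr{M}^{\mu}_{p,1,r})$
into itself, with Lipschitz constant $1/2$. Its fixed point solves \eqref{NLS}
and is a $2M$-Lipschitz function of $u_0$. Two continuous solutions with the same
datum are bounded on compact intervals, so they coincide by Gronwall's
inequality. Since $T$ depends only on $R$, a solution whose norm stays bounded
along a sequence $t_n\to T^*<\infty$ extends beyond $T^*$. Negative times are
treated identically. $\hfill\Box$

\section{Global well-posedness in $\mathscr{M}^{\mu}_{2,1,r}$} \label{SecGlob}

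In this section $d\geq1$, $1\leq r<\infty$, and
\begin{gather}
\kappa\geq2/d,\qquad(\kappa,d)\neq(1,2), \label{condk}\\
0\leq\mu<d/2-1/\kappa\ \text{ if } r>1,\qquad
0\leq\mu\leq d/2-1/\kappa\ \text{ if } r=1. \label{condmu}
\end{gather}
Then \eqref{condloc} holds with $p=2$. We work in $X=X^\mu_{2,r}$ and write
$L^1X$ for the Bochner space $L^1(\mathbb{R};X)$. The letter $p$ now denotes a
Strichartz exponent. As in \cite{SuWa20}, put
$$
\frac2{\gamma(p)}=d\Big(\frac12-\frac1p\Big),\qquad
\delta(p,\gamma)=\frac2{\gamma(p)}-\frac2\gamma,
$$
and consider the pairs $(\gamma,p)$ with
\begin{align}
2\leq p\leq\infty,\qquad2\vee\gamma(p)\leq\gamma\leq\infty,\qquad
(\gamma,p,d)\neq(2,\infty,2). \label{adm}
\end{align}

\subsection{Strichartz estimate}

\begin{lem} \label{Lin}
Let $\Phi\in X$, $G\in L^1X$ and $A=\|\Phi\|_X+\|G\|_{L^1X}$. Then
$U=S(t)\Phi-{\rm i}\mathscr{A}G$ belongs to $C(\mathbb{R};X)$, and
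\begin{align}
\sup_t\|U(t)\|_X\leq A,\qquad\|N(U)\|_{L^{2\kappa}_t}\lesssim A. \label{lin1}
\end{align}
Moreover, for every pair \eqref{adm},
\begin{align}
\Big\|2^{j(\mu-\delta(p,\gamma))}\sum_k
\|\Box_{j,k}D_jU\|_{L^\gamma_tL^p_x}\Big\|_{\ell^r_j}\lesssim A. \label{lin2}
\end{align}
\end{lem}
{\it Proof.} Continuity and the first bound in \eqref{lin1} follow from Lemma
\ref{Group}. Let $\delta=\delta(p,\gamma)\geq0$, and define $q\in[2,p]$ by
$d/q=d/2-2/\gamma=d/p+\delta$. Propositions \ref{Bern} and \ref{Str} give
$$
\|S(t)\Box_{j,k}f\|_{L^\gamma_tL^p_x}
\lesssim2^{j\delta}\|S(t)\Box_{j,k}f\|_{L^\gamma_tL^q_x}
\lesssim2^{j\delta}\|\Box_{j,k}f\|_2.
$$
By Minkowski's inequality in $\tau$ and summation over $k$,
$$
\sum_k\|\Box_{j,k}D_jU\|_{L^\gamma_tL^p_x}\lesssim
2^{j\delta}\Big(\|D_j\Phi\|_{j,2}
+\int_{\mathbb{R}}\|D_jG(\tau)\|_{j,2}\,d\tau\Big).
$$
Multiply by $2^{j(\mu-\delta)}$, take the $\ell^r_j$ norm and use Minkowski's
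inequality again. This proves \eqref{lin2}.

Condition \eqref{condk} says that $(\gamma,p)=(2\kappa,\infty)$ satisfies
\eqref{adm}. For this pair $\delta=d/2-1/\kappa$, so \eqref{condmu} gives
$\{2^{j(\delta-\mu)}\}_{j\leq0}\in\ell^{r'}$. By H\"older's inequality and
\eqref{lin2},
$$
\|N(U)\|_{L^{2\kappa}_t}\leq
\sum_{j\leq0}\sum_k\|\Box_{j,k}D_jU\|_{L^{2\kappa}_tL^\infty_x}\lesssim A,
$$
which is the second bound in \eqref{lin1}. $\hfill\Box$

\subsection{Nonlinear estimate}

We take the forcing term $G$ as the unknown and put
$\mathcal{T}(\Phi,G)=F(S(t)\Phi-{\rm i}\mathscr{A}G)$. This is a continuous
$X$-valued function of $t$, and $\mathcal{T}(0,0)=0$.

\begin{lem} \label{Non}
There is $\eta>0$ such that
\begin{align}
\|\mathcal{T}(\Phi,G)-\mathcal{T}(\Psi,H)\|_{L^1X}
\leq\tfrac12\big(\|\Phi-\Psi\|_X+\|G-H\|_{L^1X}\big) \label{non}
\end{align}
whenever $\|\Phi\|_X+\|G\|_{L^1X}\leq\eta$ and $\|\Psi\|_X+\|H\|_{L^1X}\leq\eta$.
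\end{lem}
{\it Proof.} Let $\eta\leq1$, $U=S(t)\Phi-{\rm i}\mathscr{A}G$ and
$V=S(t)\Psi-{\rm i}\mathscr{A}H$. Integrate \eqref{diff}, with $R=1$, over $t$.
By H\"older's inequality, the left side of \eqref{non} is at most a constant
times
$$
\|\mathcal{N}\|^{2\kappa}_{L^{2\kappa}_t}\sup_t\|U-V\|_X
+\|\mathcal{N}\|^{2\kappa-1}_{L^{2\kappa}_t}\|N(U-V)\|_{L^{2\kappa}_t}
\sup_t\big(\|U\|_X+\|V\|_X\big).
$$
By \eqref{lin1} for $U$, $V$ and $U-V$, this is
$\lesssim\eta^{2\kappa}(\|\Phi-\Psi\|_X+\|G-H\|_{L^1X})$. Now take $\eta$ small.
$\hfill\Box$

\subsection{Global solutions for small data}

\begin{thm} \label{Global}
Let $d\geq1$, $1\leq r<\infty$, and assume \eqref{F}, \eqref{condk} and
\eqref{condmu}. There is $\varepsilon>0$ such that, for
$\|u_0\|_{\mathscr{M}^{\mu}_{2,1,r}}\leq\varepsilon$, equation \eqref{NLS} has a
unique solution $u\in C(\mathbb{R};\mathscr{M}^{\mu}_{2,1,r})$. For every pair
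\eqref{adm},
\begin{align}
\|u\|_{\mathscr{L}^\gamma(\mathscr{M}^{\mu-\delta(p,\gamma)}_{p,1,r})}
\lesssim\|u_0\|_{\mathscr{M}^{\mu}_{2,1,r}}. \label{st}
\end{align}
If $v$ is the solution for another such datum $v_0$, then
\begin{align}
\sup_{t\in\mathbb{R}}\|u(t)-v(t)\|_{\mathscr{M}^{\mu}_{2,1,r}}
\leq4\|u_0-v_0\|_{\mathscr{M}^{\mu}_{2,1,r}}. \label{lip}
\end{align}
\end{thm}

For $F(u)=\pm|u|^{2\kappa}u$ this is \cite[Theorem 8.10]{SuWa20}. For
$F(u)=\pm(e^{|u|^2}-1)u$ we have $\kappa=1$, condition \eqref{condk} reads
$d\geq3$, and we obtain \cite[Theorem 8.11]{SuWa20}. In \cite{SuWa20} the
restriction $(\gamma,p,d)\neq(2,\infty,2)$ is imposed in Lemmas 8.2--8.7 and is
not repeated in the theorems. It cannot be removed; see the Appendix.\\

{\it Proof of Theorem \ref{Global}.} Let $\|\Phi\|_X\leq\eta/2$. By \eqref{non},
the map $G\mapsto\mathcal{T}(\Phi,G)$ sends the ball
$\{G:\|G\|_{L^1X}\leq\|\Phi\|_X\}$ into itself and is a contraction there. If
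$G_\Phi$ is its fixed point, then $U=S(t)\Phi-{\rm i}\mathscr{A}G_\Phi$ belongs
to $C(\mathbb{R};X)$ and satisfies
$$
U=S(t)\Phi-{\rm i}\mathscr{A}F(U).
$$
Applying $\pi$, we see that $u=\pi U\in C(\mathbb{R};\mathscr{M}^{\mu}_{2,1,r})$
solves \eqref{NLS} with datum $\pi\Phi$. It is the only such solution, by Theorem
\ref{Local}.

Put $\varepsilon=\eta/12$, and lift $u_0,v_0$ to $\Phi,\Psi$ as in \eqref{lift}.
Both lifts have norm at most $6\varepsilon=\eta/2$, so the construction yields
global solutions $u$ and $v$. By \eqref{non},
$\|G_\Phi-G_\Psi\|_{L^1X}\leq\|\Phi-\Psi\|_X$, and \eqref{lip} follows from
\eqref{lin1} and \eqref{lift}.

Finally, the norms $\|U_j(t)\|_\infty$ are uniformly bounded by \eqref{NX} and
\eqref{lin1}, and for each $t$ they tend to $0$ as $j\to-\infty$. Hence
$u=\sum_{j\leq0}D_jU$ in $\mathscr{S}'(\mathbb{R}^{1+d})$. Insert this
decomposition into \eqref{defL}. Since
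$A\leq2\|\Phi\|_X\leq4\|u_0\|_{\mathscr{M}^{\mu}_{2,1,r}}$, estimate \eqref{lin2}
gives \eqref{st}. $\hfill\Box$

\section{Appendix}

\begin{prop}
Let $d=2$, $\kappa\geq2$, $F(u)=\pm|u|^{2\kappa}u$, $\mu=0$ and $r=1$. There are
arbitrarily small data for which the solution in Theorem \ref{Global} does not
belong to $L^2_tL^\infty_x$, and hence not to
$\mathscr{L}^2(\mathscr{M}^0_{\infty,1,1})$.
\end{prop}
{\it Proof.} By \eqref{count}, $\|f\|_{0,p}\lesssim\|f\|_{j,p}$ for $j\leq0$. The
weights $2^{-j\delta(p,\gamma)}$ in \eqref{st} are at least $1$, so the pairs
$(\infty,2)$ and $(2\kappa-1,\infty)$ give $\|u(t)\|_{0,2}\in L^\infty_t$ and
$\|u(t)\|_{0,\infty}\in L^{2\kappa-1}_t$. The proof of \eqref{prod}, with the
Cauchy--Schwarz inequality, also shows that
$\|fg\|_{0,1}\lesssim\|f\|_{0,2}\|g\|_{0,2}$. Thus
$$
\|F(u)\|_{0,1}\lesssim\|u\|_{0,2}^2\|u\|_{0,\infty}^{2\kappa-1}\in L^1_t.
$$
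Next, $\|S(t)f\|_\infty\lesssim(1+|t|)^{-1}\|f\|_{0,1}$. This follows from the
explicit kernel of $S(t)$ for $|t|\geq1$, and from \eqref{emb} and Lemma
\ref{Group} for $|t|\leq1$. By Young's inequality in $t$, we conclude that
$u-S(t)u_0\in L^2_tL^\infty_x$.

On the other hand, the estimate $\|S(t)f\|_{L^2_tL^\infty_x}\lesssim\|f\|_2$
fails on $\mathbb{R}^2$, even when $\widehat f$ is supported in a fixed ball
(\cite{MS98}; see also \cite[Theorem 1.1]{Tao06}). By the closed graph theorem,
some such $f\in L^2$ has $S(t)f\notin L^2_tL^\infty_x$. This $f$ lies in
$M^0_{2,1}\subset\mathscr{M}^0_{2,1,1}$, and its small nonzero multiples are the
required data. $\hfill\Box$

\end{document}
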